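# Optimal Learning of Molecular Energetics from Joint Charge Density and Energy Labels

Claude

*Autonomous unpublished manuscript*

## Abstract

Recent experiments show that electron densities from an inexpensive functional improve the learning of energies from a more accurate one. We determine how large this improvement can be for energies that depend smoothly on the external potential. With $n$ energy labels, the minimax mean absolute error (MAE) decays as $n^{-\alpha}$, up to logarithms, and force labels do not change this rate. With $m\le n$ additional densities from a functional at relative distance $\delta$, it becomes

$$\delta\,n^{-\alpha}+\min\{n^{-\alpha},\,m^{-\alpha}n^{-\alpha/\nu}\},$$

again up to logarithms, where $\nu$ is the body order. Densities from the target functional thus multiply the learning exponent by $1+1/\nu$. Densities from another functional multiply the error by $\delta$, and a vanishing fraction of density labels suffices for this gain. An explicit estimator attains these rates.

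## 1. Introduction

Multi-task learning uses one observable to help predict another. Ionas et al. [1] trained a network jointly on PBE densities and B3LYP energies, lowering its QM9 energy MAE from 36.46 to 14.48 meV. With densities for only 10% of the structures, the MAE was still 14.83 meV. Their mathematical argument shows that restricting a representation class cannot increase its Rademacher complexity. It does not show that the error decreases, how many densities are needed, or what is lost by mixing functionals.

We replace the observed gain by a theorem that answers these three questions, with upper and lower bounds. The mechanism is that the density is the derivative of the energy with respect to the *whole* external potential. A force records only the response to moving a nucleus from its current position. A density also records the response to potentials centered elsewhere, and this constrains the energy surface between the training structures.

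The contribution is theoretical. We report no experiments and claim no new QM9 benchmark value.

## 2. Mathematical formulation and main results

**Structures and potentials.** Atom $A\in\{1,\dots,N\}$ has charge $Z_A>0$ and position $x_A$ in a closed cube $\Omega_A\subset\mathbb R^3$. The cubes are disjoint, with union $\Omega$, and all cubes below are axis-parallel. Let $\mu$ be the uniform distribution on $\mathcal X=\prod_A\Omega_A$. Fix an odd integer $s\ge1$ and put

$$u_y=-Z_A(1-\nabla^2)^{-(s-1)/2}\,|\cdot-y|^{-1}\quad(y\in\Omega_A),\qquad v_x=\sum_Au_{x_A}.$$

The case $s=1$ is the bare Coulomb potential, and larger $s$ gives soft-core potentials. The operator $\mathcal D=(4\pi)^{-1}\nabla^2(1-\nabla^2)^{(s-1)/2}$ maps $u_y$ to a point charge $Z_A$ at $y$, so the $u_y$ are linearly independent.

Let $\mathcal T$ consist of the continuous $\varphi:\Omega\to[-1,1]$ that lie within $h^s$ of a polynomial of degree at most $s$ on every subcube of side $h$. This is a Hölder–Zygmund ball. On the span of the $u_y$ we use the norm

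$$\Big\|\sum_ic_iu_{y_i}\Big\|=\sup_{\varphi\in\mathcal T}\sum_ic_i\varphi(y_i).$$

**Functionals.** Fix $\tau,M>0$ and $1\le\nu\le N$. Let $U=\{v_x+w:x\in\mathcal X,\ \|w\|<\tau\}$. A functional $\mathcal E:U\to\mathbb R$ is *$M$-regular* if:

1. Its derivatives of orders $0,\dots,(2s+1)N+1$ are continuous and bounded by $M$.
2. It comes with a possibly signed density $\rho(x)=\rho(\cdot\,;x)$ such that $D\mathcal E(v_x)[w]=\langle\rho(x),w\rangle:=\int\rho(\mathbf r;x)w(\mathbf r)\,d\mathbf r$.
3. Its energy surface $E(x)=\mathcal E(v_x)$ is a sum of continuous functions of at most $\nu$ atoms each.

The third condition is vacuous for $\nu=N$. Nuclear repulsion is known and omitted. Appendix A shows that the exact many-electron ground-state energy is regular, with $\nu=N$ and suitable $\tau,M$, whenever the ground state is nondegenerate and gapped throughout $\mathcal X$.

**Labels and risk.** Energies come from an unknown $M$-regular functional $\mathcal E$. Densities come from an unknown $\mathcal E'$ such that $\mathcal E-\mathcal E'$ is $\delta M$-regular, where $0\le\delta\le1$. For independent $x_1,\dots,x_n\sim\mu$, the learner sees $E(x_i)$ for $i\le n$ and $\rho'(x_i)$ for $i\le m$. The minimax MAE is

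$$R(n,m,\delta)=\inf_{\hat E}\ \sup_{\mathcal E,\mathcal E'}\ \mathbb E\int|\hat E-E|\,d\mu .$$

Set $\alpha=s/3$, $\kappa=N(\alpha+1)$, and

$$r(n)=n^{-\alpha}(\log n)^{(\nu-1)(\alpha+1/2)},\qquad d=m^{-\alpha}n^{-\alpha/\nu},$$

with $d=\infty$ if $m=0$. Constants $c,C>0$, including those implicit in $\asymp$, never depend on $n$, $m$ or $\delta$.

**Theorem 1.** *For all sufficiently large $n$ and all $0\le m\le n$:*

*(a) $R(n,0,\delta)\asymp r(n)$. The order is unchanged if every structure is also labelled with $E'$ and with all nuclear derivatives of $E$ and $E'$ up to a fixed order, wherever these exist.*

*(b) With density labels,*

$$c\big[\delta r(n)+\min\{n^{-\alpha},d\}\big]\le R(n,m,\delta)\le C\big[\delta r(n)+\min\{r(n),\,d\log^\kappa n\}\big].$$

The theorem identifies three regimes.

| Number of density labels | Minimax MAE, up to logarithms |
|---|---|
| $m\le n^{1-1/\nu}$ | $n^{-\alpha}$ |
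| $n^{1-1/\nu}\le m\le\delta^{-1/\alpha}n^{1-1/\nu}$ | $m^{-\alpha}n^{-\alpha/\nu}$ |
| $m\ge\delta^{-1/\alpha}n^{1-1/\nu}$ | $\delta n^{-\alpha}$ |

For $\delta=0$ and $m=n$, the exponent is $\alpha(1+1/\nu)$. Once $m\ge\delta^{-1/\alpha}n^{1-1/\nu}\log^{\kappa/\alpha}n$, we have $R\asymp\delta r(n)$ with no logarithmic gap. For our estimator, the limiting gain is exact.

**Theorem 2.** *Let $e(n,m,\delta)$ be the worst-case MAE of the estimator of Section 4. Let $e_0(n)\asymp r(n)$ be its worst-case MAE with the density branch switched off. If $m/n\ge n^{-\gamma}$ for a fixed $\gamma<1/\nu$, then*

$$e(n,m,\delta)/e_0(n)\longrightarrow\delta\qquad(n\to\infty).$$

The same exponents arise under physical constraints. Call $\mathcal E$ *variational* if $\mathcal E(v)=\min_\rho\{F[\rho]+\langle\rho,v\rangle\}$ for some $F$, where the minimum runs over nonnegative densities with $N_e$ electrons and the label $\rho(x)$ attains it at $v_x$.

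**Theorem 3.** *Restrict both functionals to be variational, and replace the MAE by $\sup_x\mathbb E|\hat E(x)-E(x)|$. If $M$ is large enough, the minimax risk equals $\delta n^{-\alpha}+\min\{n^{-\alpha},d\}$ up to constants and a power of $\log n$.*

## 3. Related Work & Motivation

**Energy prediction with densities.** Learned densities have served as inputs to energy models [2, 3] and as sources of Hellmann–Feynman forces [4]. Klockow et al. [5] reach 2.8 meV on QM9 with a learned variational functional. Liu et al. [6] find that density supervision helps even when forces are available, and they motivate it by the identity $\rho=\delta\mathcal E/\delta v$. These results, like those of [1], are empirical. The usual alternative is $\Delta$-learning from inexpensive energies [7]. By Theorem 1(a), such energies cannot improve the order of the risk when they are available only at the training structures.

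**Learning guarantees.** Guarantees exist for shared representations [8], for ground-state properties of gapped lattice Hamiltonians [9, 10], and for least-squares fitting of energies and forces [11]. Derivative labels can improve rates in noisy regression [12], whereas our labels are deterministic. We know of no earlier minimax analysis of density supervision.

**Approximation tools.** The rate $r(n)$ is the classical order of hyperbolic-cross approximation for mixed Hölder classes [13]. The regression scheme below is multilevel variance reduction in the style of Wasilkowski and Woźniakowski [14] and Krieg [15]. We claim neither as new. The new ingredients are the density correction based on (5) and the functionals (12) that prove it optimal.

## 4. Method

The estimator learns the density, converts it into the fine-scale part of the energy surface, and fits the remainder to the energy labels.

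**Multiscale representation.** Partition each $\Omega_A$ into congruent cubes of sufficiently small fixed side, and refine dyadically. Let $P_j$ be the orthogonal projection onto piecewise polynomials of degree at most $2s$ at level $j$. Put $\Delta_0=P_0$ and $\Delta_j=P_j-P_{j-1}$.

For $j\ge1$, the kernel $\Delta_j(y,\cdot)$ is supported on the level-$(j-1)$ cube containing $y$. It is bounded by $C8^j$ and annihilates polynomials of degree at most $2s$.

For $l\in\mathbb N_0^N$, let $\Delta_l=\bigotimes_A\Delta_{l_A}$, $|l|=\sum_Al_A$ and $l_*=\max_Al_A$. These projections are mutually orthogonal, and

$$\int|\Delta_l(x,y)|\,d\mu(y)\le C,\qquad\int\Delta_l(x,y)^2\,d\mu(y)\le C8^{|l|}.\tag{1}$$

Let $\Lambda$ be the set of $l$ with at most $\nu$ nonzero entries. A surface of body order $\nu$ has $\Delta_lE=0$ for $l\notin\Lambda$. Put $\Lambda_k=\{l\in\Lambda:|l|\le k\}$ and $\Pi_k=\sum_{l\in\Lambda_k}\Delta_l$, with kernel $K_k$.

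**Splitting the potential.** On a cube $I\subset\Omega_A$ of side $h$, let $Q_I$ be the degree-$s$ Lagrange interpolant of $y\mapsto u_y$, using a fixed unisolvent pattern of nodes scaled to $I$. For $y\in I$ and every multi-index $\beta$,

$$\|u_y-Q_I(y)\|\le Ch^s,\qquad\|\partial^\beta Q_I(y)\|\le C\log(e+1/h).\tag{2}$$

To see this, test against $\varphi\in\mathcal T$. The first bound is Lebesgue's interpolation inequality. For the second, join $I$ to $\Omega_A$ by $O(\log(e+1/h))$ nested cubes whose sides at most double. Consecutive interpolants differ by $O(h'^s)$ on the smaller cube, of side $h'$. By Markov's inequality their derivatives differ by $O(1)$, and we sum along the chain. In particular, $y\mapsto u_y$ is continuous.

For $l\ne0$, choose an atom $A$ with $l_A=l_*$ and define

$$z_l(x)=u_{x_A}-Q_I(x_A),$$

where $I$ is the level-$(l_*-1)$ cube containing $x_A$. This potential is known to the learner, and $\|z_l(x)\|\le C2^{-sl_*}$.

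**Regression.** Given values of a function $f$ at independent structures, form disjoint batches of sizes $b_k=B8^k(k+1)^{\nu-1}$ for $k=0,\dots,L$. Here $B$ is a large fixed integer and $L$ is as large as the sample permits. Starting from $f_{-1}=0$, set

$$f_k=f_{k-1}+\frac1{b_k}\sum_{i\in\text{batch }k}K_k(\cdot,x_i)\,(f-f_{k-1})(x_i),\qquad Sf=f_L.$$

The map $S$ is linear in the labels.

**Density prediction.** Apply this scheme, with $N$ in place of $\nu$, to the first $\lfloor m/2\rfloor$ densities. Call the result $\hat\rho$.

**Energy prediction.** From now on, $S$ uses the last $\lceil n/2\rceil$ structures, so $8^LL^{\nu-1}\asymp n$. The estimator is

$$\Gamma=\sum_{l\in\Lambda_{3L}\setminus\{0\}}\Delta_l\langle\hat\rho,z_l\rangle,\qquad\hat E=\Gamma+S(E-\Gamma).\tag{3}$$

Here $\langle\hat\rho,z_l\rangle$ is the function $x\mapsto\langle\hat\rho(x),z_l(x)\rangle$. The estimator does not use $\delta$. Switching off the density branch means setting $\Gamma=0$.

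## 5. Analysis

### 5.1 Upper bounds

The first lemma says that the density determines each fine-scale component of the energy to leading order.

**Lemma 4.** *If the derivatives of $\mathcal E$ up to order $(2s+1)N$ are continuous and bounded by $M'$ on $U$, then*

$$|\Delta_lE|\le CM'2^{-s|l|},\tag{4}$$

$$\big|\Delta_l\big(E-D\mathcal E(v_\cdot)[z_l]\big)\big|\le CM'2^{-s|l|-sl_*}\qquad(l\ne0).\tag{5}$$

*Proof.* The case $l=0$ follows from (1). Otherwise fix $x$ and let $J=\{A:l_A>0\}$. For $A\in J$, let $I_A$ be the level-$(l_A-1)$ cube containing $x_A$, with side $h_A\asymp2^{-l_A}$. Write $Q_A=Q_{I_A}$ and $\zeta_A(y_A)=u_{y_A}-Q_A(y_A)$. For $y$ in the support of $\Delta_l(x,\cdot)$, define

$$g(\eta,t)=\mathcal E\Big(\sum_{A\in J}\big[Q_A(\eta_A)+t_A\zeta_A(y_A)\big]+\sum_{A\notin J}u_{y_A}\Big),\qquad\eta_A\in I_A,\ t_A\in[0,1].$$

By (2), the argument lies in $U$ when the initial mesh is fine enough. In the chain rule, each $t_A$-derivative costs a factor $Ch_A^s$, and each $\eta_A$-derivative costs a factor $C\log(e+1/h_A)$.

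Let $e_A^t$ denote evaluation at $(\eta_A,t_A)=(y_A,t)$, so that $E(y)=\prod_{A\in J}e_A^1\,g$. Let $\pi_A$ set $t_A=0$, take the degree-$2s$ Taylor polynomial in $\eta_A$ about the center of $I_A$, and evaluate it at $y_A$. Then

$$e_A^1=\pi_A+(e_A^0-\pi_A)+\int_0^1e_A^t\,\partial_{t_A}\,dt.$$

Expand the product over $A\in J$. Since $g$ does not depend on $y_A$ when $t_A=0$, any term containing $\pi_A$ is a polynomial of degree at most $2s$ in $y_A$. It is therefore annihilated by $\Delta_l$.

In the remaining terms, the Taylor remainder $e_A^0-\pi_A$ contributes a factor $Ch_A^{2s+1}\log^{2s+1}(e+1/h_A)\le Ch_A^{2s}$. The integral contributes $Ch_A^s$. With (1), this proves (4).

For the atom $A$ that defines $z_l$, subtracting $D\mathcal E(v_y)[z_l(y)]$ replaces $e_A^1$ by

$$e_A^1-e_A^1\partial_{t_A}=\pi_A+(e_A^0-\pi_A)-\int_0^1t\,e_A^t\,\partial_{t_A}^2\,dt.$$

Both surviving terms now contribute $Ch_A^{2s}$, which proves (5). ∎

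For random functions, write $\|f\|_2^2=\mathbb E\int f^2d\mu$ and $\|f\|_*^2=\sup_x\mathbb Ef(x)^2$. The expected MAE is at most $\|f\|_2\le\|f\|_*$.

**Lemma 5.** *Let $f$ be independent of the regression sample, and let $\theta=2^{-3s}$. For $B$ large enough, in either norm,*

$$\|f-Sf\|\le\theta^{L+1}\|f\|+\sum_{k=0}^L\theta^{L-k}\|f-\Pi_kf\|.$$

*Proof.* Condition on $f$ and on the batches before $k$. Since $f_{k-1}$ lies in the range of $\Pi_k$, the mean of $f_k(x)$ is $\Pi_kf(x)$. Its variance is at most

$$b_k^{-1}\int K_k(x,y)^2(f-f_{k-1})(y)^2\,d\mu(y).$$

The kernel is symmetric, and (1) with orthogonality gives $\int K_k(x,y)^2d\mu(y)\le Cb_k/B$. Hence, in either norm,

$$\|f-f_k\|^2\le\|f-\Pi_kf\|^2+(C/B)\|f-f_{k-1}\|^2.$$

Choose $B$ with $C/B\le\theta^2$, take square roots and iterate. ∎

**Energy labels alone.** There are $O((k+1)^{\nu-1})$ indices in $\Lambda$ with $|l|=k$. Orthogonality and (4) give $\|E-\Pi_kE\|_2\le C2^{-sk}(k+1)^{(\nu-1)/2}$. Lemma 5 and scaling then yield

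$$\|(I-S)E\|_2\le Cr(n),\qquad\|(I-S)(E-E')\|_2\le C\delta r(n).\tag{6}$$

With the triangle inequality in place of orthogonality, these bounds also hold in $\|\cdot\|_*$, with an extra factor $(\log n)^{(\nu-1)/2}$.

**Density error.** Let $m\ge1$ and fix a potential $w$. Inequality (4) applies to the functional $v\mapsto D\mathcal E'(v)[w]$ with $M'=2M\|w\|$. By linearity, $\langle\hat\rho,w\rangle$ is the regression estimate of $\langle\rho',w\rangle$. Lemma 5 with body order $N$ therefore gives

$$\|\langle\hat\rho-\rho',w\rangle\|_*\le C\varepsilon\|w\|,\qquad\varepsilon=m^{-\alpha}(\log n)^{(N-1)(\alpha+1)}.\tag{7}$$

The same labels serve for every $w$, so at each structure $y$ we may take $w=z_l(y)$. Force labels do not allow this step. Minkowski's inequality and (1) give

$$\|\Delta_l\langle\hat\rho-\rho',z_l\rangle\|_*\le C\varepsilon2^{-sl_*}.\tag{8}$$

**Joint error.** We first show that

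$$\sum_{l\in\Lambda,\ |l|>k}2^{-sl_*}\le C2^{-sk/\nu}.\tag{9}$$

If $l_*=j$, then $t=\nu j-k\ge1$. Choose $\nu$ atoms covering the support of $l$. Each of their entries lies in $(j-t,j]$, so there are at most $\binom N\nu t^\nu$ such indices. Since $2^{-sj}=2^{-sk/\nu}2^{-st/\nu}$, summing over $t$ proves (9).

For $0\le k\le L$,

$$(I-\Pi_k)(E'-\Gamma)=\sum_{l\in\Lambda_{3L}\setminus\Lambda_k}\Big[\Delta_l\big(E'-\langle\rho',z_l\rangle\big)+\Delta_l\langle\rho'-\hat\rho,z_l\rangle\Big]+(I-\Pi_{3L})E'.$$

Apply (5), (8) and (9) to the sum. The last term is $O(2^{-2sL})$ by (4). Thus

$$\|(I-\Pi_k)(E'-\Gamma)\|_*\le C(2^{-sk}+\varepsilon)2^{-sk/\nu}.$$

Also $\|E'-\Gamma\|_*\le C(1+\varepsilon)$, by (8), (9) and $|\langle\rho',z_l\rangle|\le C2^{-sl_*}$.

The function $\Gamma$ is independent of the energy batches, and $2^{-sL}\le C\varepsilon$. Lemma 5 gives

$$\|(I-S)(E'-\Gamma)\|_*\le C\varepsilon2^{-sL/\nu}\le Cd\log^\kappa n.\tag{10}$$

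Finally, (3) implies

$$E-\hat E=(I-S)(E-E')+(I-S)(E'-\Gamma).\tag{11}$$

Use (3) when $d\log^\kappa n\le r(n)$, and take $\Gamma=0$ otherwise. Equations (6), (10) and (11) then prove all upper bounds in Theorems 1 and 3.

### 5.2 Lower bounds

Let $\chi_A$ be a smooth, compactly supported cutoff equal to one on $\Omega_A$ and zero on the other cubes. For $\varphi\in C^{s+1}(\mathbb R^3)$, the density $\mathcal D(\chi_A\varphi)/Z_A$ defines a linear functional $\ell_A[\varphi]$ with $\ell_A[\varphi](v_x)=\varphi(x_A)$.

Call a finite family $(\varphi_i)$ *summable* if every signed sum $\chi_A\sum_i\pm\varphi_i$ lies in $C\mathcal T$. By the definition of the norm, this implies

$$\sum_i|\ell_A[\varphi_i](w)|\le C\|w\|.$$

Take one summable family for each $A\le\nu$. Any sum of distinct products $\prod_{A\le\nu}\ell_A[\varphi_{i_A}]$ with coefficients in $[-1,1]$ then has uniformly bounded derivatives on $U$. The same holds if the coefficients are affine functionals with uniformly bounded values and derivatives on $U$. After multiplication by a small constant, these sums are $M$-regular.

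**What energies and forces cannot determine.** Let $\psi$ be a threefold tensor product of a sufficiently smooth, compactly supported orthonormal wavelet [16]. Consider the functions $2^{-sj}\psi(2^j\cdot-\,a)$, $a\in\mathbb Z^3$, that are supported in $\Omega_A$. For $j\ge j_1$, with $j_1$ fixed and large, there are $\asymp8^j$ of them at level $j$.

Their finite subfamilies are uniformly summable. Indeed, on a cube of side $h$, the levels with $2^{-j}\le h$ sum to $O(h^s)$. The other levels have total degree-$s$ Taylor remainder at most $Ch^{s+1}\sum_{2^j<1/h}2^j\le Ch^s$.

Let $G_\xi$ be the sum of all products with levels $j_A\ge j_1$ and $\sum_{A\le\nu}j_A=k$, with independent coefficients $\xi_i$ uniform on $[-1,1]$. There are $p\asymp8^kk^{\nu-1}$ coefficients. Energies and nuclear derivatives give at most $C_1n$ linear measurements of $\xi$. Choose the least $k$ with $p\ge2C_1n$, so that

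$$\sigma:=2^{-sk}k^{(\nu-1)/2}\asymp r(n).$$

Condition on the structures. The labels are equivalent to an orthogonal projection $P\xi$ of rank $q\le p/2$. The differential entropy of $\xi$ is $p\log2$. That of $P\xi$ is at most $\frac q2\log(2\pi e/3)<p\log2$, since $\xi$ has covariance $I/3$. Hence $(I-P)\xi$ has nonnegative conditional entropy given $P\xi$. The Gaussian maximum-entropy bound yields

$$\mathbb E\big|\xi-\mathbb E[\xi\mid P\xi]\big|^2\ge\frac{p-q}{2\pi e}\ge cp.$$

Let $\xi'$ be a conditionally independent copy of $\xi$ given the labels. For an independent $x\sim\mu$, put $Y=G_\xi(v_x)-G_{\xi'}(v_x)$. The products are orthogonal, with squared norms $\asymp2^{-2sk}8^{-k}$, so $\mathbb EY^2\ge c\sigma^2$.

At each $x$, only $O(k^{\nu-1})$ products are nonzero, and each is $O(2^{-sk})$. Therefore $\mathbb EY^4\le16\,\mathbb EG_\xi(v_x)^4\le C\sigma^4$. By the triangle and Hölder inequalities, every estimator satisfies

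$$2\,\mathbb E|\hat E(x)-G_\xi(v_x)|\ge\mathbb E|Y|\ge\frac{(\mathbb EY^2)^{3/2}}{(\mathbb EY^4)^{1/2}}\ge c\,r(n).$$

Taking $\mathcal E=\mathcal E'=cG_\xi$ proves Theorem 1(a). Taking $\mathcal E=c\delta G_\xi$ and $\mathcal E'=0$, with zero density, proves $R\ge c\delta r(n)$ for every $m$.

**What densities cannot determine.** We now hide a perturbation from both kinds of label. For a small constant $c_1$, set

$$h=c_1n^{-1/(3\nu)},\qquad H=\min\{1,\,2(n/m)^{1/3}h\}\ge2h,$$

with $H=1$ if $m=0$. Fix a smooth $\varphi$ that equals one for $|y|\le1/2$ and zero for $|y|\ge1$. Pack each $\Omega_A$, $A\le\nu$, with $\asymp h^{-3}$ disjoint balls of radius $h$. For each tuple $o=(o_1,\dots,o_\nu)$ of centers, define

$$a_A=\ell_A\Big[h^s\varphi\Big(\frac{\cdot-o_A}h\Big)\Big],\qquad b_A=\ell_A\Big[H^s\varphi\Big(\frac{\cdot-o_A}H\Big)\Big],$$

$$G_o=\Big(\prod_{A\le\nu}a_A\Big)\Phi,\qquad\Phi=\sum_{A\le\nu}b_A-(\nu-1)H^s.\tag{12}$$

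The narrow bumps have disjoint supports and bounded derivatives up to order $s$, so they form summable families. Each $\Phi$ is affine, with bounded value and derivative on $U$. Thus $\mathcal E=\mathcal E'=c\sum_o\omega_oG_o$ is admissible for every choice of signs $\omega_o$ and every $\delta$.

Define the *core* of $o$ by $|x_A-o_A|<h$ for all $A\le\nu$. Define its $A$-th *arm* by relaxing the condition on atom $A$ to $|x_A-o_A|<H$. We claim that the energy of $G_o$ vanishes outside the core, and that its entire density vanishes outside the arms.

Both $G_o$ and $\partial G_o/\partial b_A$ contain every factor $a_{A'}$, so they vanish outside the core. The remaining partial derivatives are

$$\frac{\partial G_o}{\partial a_A}=\Phi\prod_{A'\ne A}a_{A'}.$$

If this product is nonzero at $v_x$, then $|x_{A'}-o_{A'}|<h\le H/2$ for all $A'\ne A$. Hence $b_{A'}=H^s$ for these atoms and $\Phi=b_A$, which vanishes unless $|x_A-o_A|<H$. This proves the claim.

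The probability that an energy label falls in the core, or a density label in an arm, is at most

$$Cnh^{3\nu}+CmH^3h^{3(\nu-1)}\le Cc_1^{3\nu}\le\tfrac12.$$

Outside this event, the data do not depend on $\omega_o$.

Now draw the signs independently and uniformly. On the inner core, where $|x_A-o_A|\le h/2$ for all $A\le\nu$, the energy equals $c\,\omega_oH^sh^{s\nu}$. Every estimator therefore has expected error at least $\frac c2H^sh^{s\nu}$ at each point of it. The inner cores are disjoint, and their total $\mu$-measure is bounded below. Consequently

$$R\ge cH^sh^{s\nu}\asymp\min\{n^{-\alpha},d\}.$$

Together with $R\ge c\delta r(n)$, this completes Theorem 1. ∎

Appendix B adapts this construction to Theorem 3.

### 5.3 The saturated gain

*Proof of Theorem 2.* By (6) and Theorem 1(a), $e_0(n)\asymp r(n)$. The first term in (11) has worst-case MAE $\delta e_0(n)$ by linearity. The second is bounded by (10), and it vanishes when $\mathcal E'=0$ with zero density. Therefore

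$$\delta e_0(n)\le e(n,m,\delta)\le\delta e_0(n)+Cd\log^\kappa n.$$

Divide by $e_0(n)$ and use $d/r(n)\le n^{-\alpha(1/\nu-\gamma)}$. ∎

**Discussion.** Theorem 2 says that density fractions of 1%, 10% and 100% have the same limiting benefit. The errors published in [1, Table 2] give the following ratios.

| MAE ratio | 1k | 10k | 50k | 123k |
|---|---|---|---|---|
| 10% density / full density | 1.57 | 1.51 | 1.15 | 1.02 |
| 1% density / full density | 1.79 | 2.75 | 1.82 | 1.29 |
| Full density / best energy-only | 0.67 | 0.25 | 0.32 | 0.40 |

From 10k onward, the first two rows decrease toward one, while the third does not decrease toward zero. This agrees qualitatively with saturation at a positive $\delta$. It is not a test of the theorem, since QM9 mixes compositions and the learner is different.

## 6. Conclusion

For energies that depend smoothly on the external potential, density labels give an improvement that forces and Hessians cannot. Densities from the target functional raise the minimax exponent from $\alpha$ to $\alpha(1+1/\nu)$. Densities from a different functional multiply the error by $\delta$. Up to logarithms, the benefit begins at $n^{1-1/\nu}$ density labels and is complete at $\delta^{-1/\alpha}n^{1-1/\nu}$.

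The analysis has four limitations. First, it assumes a fixed composition, local potentials, exact labels and uniform sampling, and its constants may grow rapidly with $N$. Second, regularity is proved for exact gapped ground states but is an assumption for PBE and B3LYP. Third, the lower bounds concern a class of unknown functionals, so a particular surface with additional smoothness can be easier to learn. Finally, a logarithmic gap remains in Theorem 1(b) before saturation.

## Appendix A. Gapped molecules are regular

Let $\mathcal E(v)$ be the ground-state energy of

$$\mathsf H(v)=\sum_{i=1}^{N_e}\big(-\tfrac12\nabla_i^2+v(\mathbf r_i)\big)+\sum_{i<j}|\mathbf r_i-\mathbf r_j|^{-1}.$$

Assume that it is a simple isolated eigenvalue at $v=v_x$ for every $x\in\mathcal X$.

For $|\beta|\le s$, the Fourier multiplier $\xi^\beta|\xi|^{-2}(1+|\xi|^2)^{-(s-1)/2}$ is integrable near zero and is a symbol of order at most $-1$ at infinity. Hence $|\partial_y^\beta u_y(\mathbf r)|\le C(1+|\mathbf r-y|^{-2})$.

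Let $\Psi$ be a wavefunction with density $\rho_\Psi$. Hardy's inequality bounds the weak derivatives of $y\mapsto\langle\rho_\Psi,u_y\rangle$ up to order $s$ by $C\|\Psi\|_{H^1}^2$. This function therefore lies in $C\|\Psi\|^2_{H^1}\mathcal T$, and so

$$|\langle\rho_\Psi,w\rangle|\le C\|w\|\,\|\Psi\|_{H^1}^2.$$

Thus $w$ is a form perturbation of size $O(\|w\|)$. For small complex $w$, the resolvent series of $\mathsf H(v_x+w)$ converges on a circle around the ground-state energy. That eigenvalue continues to a bounded holomorphic function of $w$ [17, Ch. VII]. For real $w$ it remains the lowest eigenvalue, by the min–max principle.

The set $\{v_x\}$ is compact, so the radius and the bound can be chosen uniformly. Cauchy's estimates give condition 1 of Section 2, and the Hellmann–Feynman theorem gives condition 2.

The same argument gives a meaning to $\delta$. Suppose a second Hamiltonian differs by an interaction of small $H^1$ form norm $\lambda$. Cauchy's estimate in its coupling constant gives $\delta=O(\lambda)$.

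## Appendix B. The lower bound in Theorem 3

Use a single tuple $o$ in (12), with $o_A$ the center of $\Omega_A$. Since $\mathcal D$ has order $s+1$, the densities of $a_A$ and $b_A$ are bounded by $C/h$ and $C/H$, respectively. They are supported within distances $h$ and $H$ of $o_A$. Both are therefore bounded by $C/|\mathbf r-o_A|$ on the unit ball about $o_A$ and vanish outside it. Both integrate to zero.

We next construct a background density that dominates them. Apply $\mathcal D$ to a smooth cutoff of $|\mathbf r-o_A|^s$. As $s$ is odd, the result is, up to sign, a compactly supported function of the form $c/|\mathbf r-o_A|+O(1)$. It defines a bounded linear functional, because the cutoff of $|\mathbf r-o_A|^s$ has bounded weak derivatives up to order $s$.

Sum these functions over $A\le\nu$, add a large smooth nonnegative function of compact support, and normalize to $N_e$ electrons. This gives a fixed density $\rho_0\ge0$, defining a bounded functional, with $\rho_0\ge c/|\mathbf r-o_A|$ on each unit ball. Put

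$$\mathcal E_0(v)=\langle\rho_0,v\rangle-c_2\sum_{A\le\nu}\big(a_A(v)^2+b_A(v)^2\big).$$

Let $G$ be either $G_o$ or $\delta\prod_{A\le\nu}a_A$. On a fixed ball containing $U$, its first and second partial derivatives in $(a_A,b_A)$ are bounded. Choose $c_2$ small and then $c_3$ much smaller. The functionals $\mathcal E_0\pm c_3G$ are then concave on that ball, and their densities are nonnegative with $N_e$ electrons. They and $\mathcal E_0$ are $M$-regular for large $M$.

For each such functional $\mathcal E$, take the Legendre transform $F[\rho]=\sup_{v\in U}\{\mathcal E(v)-\langle\rho,v\rangle\}$, as in [18]. Then $F[\rho]+\langle\rho,v\rangle\ge\mathcal E(v)$, and concavity gives equality when $\rho$ is the density at $v$. So $\mathcal E$ is variational.

Consider the two testing problems

$$\mathcal E=\mathcal E'=\mathcal E_0\pm c_3G_o\qquad\text{and}\qquad\mathcal E=\mathcal E_0\pm c_3\delta\prod_{A\le\nu}a_A,\quad\mathcal E'=\mathcal E_0.$$

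In each, Section 5.2 shows that the two signs produce identical data with probability at least $1/2$. At a structure with $x_A=o_A$ for $A\le\nu$, the two energies differ by $2c_3H^sh^{s\nu}$ in the first problem and by $2c_3\delta h^{s\nu}$ in the second. The risk is therefore at least $c\,[\min\{n^{-\alpha},d\}+\delta n^{-\alpha}]$. ∎
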